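\documentclass[pre,eqsecnum,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\sn}{{\rm sn}}
\newcommand{\dn}{{\rm dn}}
\newcommand{\cn}{{\rm cn}}
\newcommand{\sech}{{\rm sech}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cM}{{\cal M}}
\newcommand{\cR}{{\cal R}}
\newcommand{\cS}{{\cal S}}
\begin{document}

\title{A single Hamiltonian lattice for the moving elliptic waves of
$\lambda\phi^4$ field theory in $1+1$ dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known discrete $\phi^4$ models with exact moving Jacobi elliptic
solutions have couplings that are tuned to the wave. We prove that this
tuning can be avoided. For any $v_0<1$ and every sufficiently small
lattice spacing $\epsilon$, we construct one nearest-neighbor Hamiltonian,
with canonical Poisson brackets, on which the continuum profiles travel
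exactly at every velocity $|v|\le v_0$. For $\lambda>0$ these are the
$\sn$ waves of all moduli. For $\lambda<0$ they are all $\dn$ waves
together with all $\cn$ waves up to a prescribed amplitude. There are no
resonance gaps, the localized limits are included, and the Peierls-Nabarro
barrier vanishes. The Hamiltonian differs from the standard one at order
$\epsilon^2$ and has Lipschitz second derivatives. A version with
second-neighbor coupling is accurate to order $\epsilon^4$ and is strictly
convex in the momenta. We also prove that the kinetic energy and the
Lorentz factor must both be modified, and that the nearest-neighbor
correction cannot have continuous third derivatives.
\end{abstract}

\maketitle

\section{Introduction}

Lattice versions of the $\phi^4$ equation describe domain walls in solids
and underlie numerical work on the field theory. The continuum equation
has a two-parameter family of periodic traveling waves, labeled by an
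elliptic modulus $m$ and a velocity $v$, with kinks or pulses on its
boundary. A lattice usually breaks this family up. Static waves are pinned
by the Peierls-Nabarro (PN) barrier, moving kinks radiate, and periodic
waves are exposed to resonances~\cite{OPB,MMMQ}.

Many discretizations without static pinning are now
known~\cite{speight,BT,kev,BOP,review}. Much less is known about motion.
The inverse method of Flach, Zolotaryuk and Kladko~\cite{FZK} builds a
lattice around one profile with one velocity. Cooper, Khare, Mihaila and
Saxena~\cite{CKMS} found Hamiltonian $\phi^4$ lattices with exact moving
$\sn$, $\dn$ and $\cn$ waves. Their Hamiltonian contains the velocity, the
modulus and the type of the wave, so the model changes with the solution.
Oxtoby, Pelinovsky and Barashenkov~\cite{OPB} studied three barrier-free
lattices and found radiationless kinks only at isolated velocities.
Dmitriev {\it et al.}~\cite{DKKSH} obtained moving $\sn$ waves in a
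general cubic lattice, with the velocity fixed by the couplings, and noted
that none of their models with exact moving kinks is Hamiltonian.
Barashenkov and van Heerden~\cite{BvH} gave $\phi^4$ lattices with kinks
of arbitrary velocity. Those equations have a coefficient that is singular
at the vacua, and neither a Hamiltonian nor periodic waves are given for
them. To our knowledge, no Hamiltonian $\phi^4$ lattice has been shown to
carry the elliptic waves for an open set of $(m,v)$.

Here we construct such a lattice. It carries the whole family at once, up
to any prescribed subluminal speed and any prescribed amplitude, and the
profiles are exactly those of the continuum. As in Refs.~\cite{FZK,CKMS},
we prescribe the solutions and solve for the model. The aim is close to
that of perfect lattice actions~\cite{HN}, but our interaction has
strictly finite range.

Section~\ref{sec:cont} lists the continuum waves. In Sec.~\ref{sec:disc}
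we define the lattice and state the result, which is proved in
Sec.~\ref{sec:ham}. Section~\ref{sec:nogo} shows that three natural
simplifications of the model are impossible. The energy and the PN barrier
are treated in Sec.~\ref{sec:PN}, and Sec.~\ref{sec:concl} describes what
remains open.

\section{Continuum traveling waves}
\label{sec:cont}

Let $a>0$, $\lambda\ne0$, and
\be
V(\phi)=\frac{\lambda}{4}(\phi^2-a^2)^2 ,\qquad
\phi_{tt}=\phi_{xx}-V'(\phi) .
\ee
The waves with $|v|<1$ are $\phi=U[\gamma_L(x-vt+x_0)]$, where
$\gamma_L=(1-v^2)^{-1/2}$ and the profile obeys
\be
U''=V'(U) ,\qquad E=\tfrac12U'^2-V(U)={\rm const} .
\label{profile}
\ee
Up to sign and translation, the bounded profiles for $\lambda>0$ are
\be
U(\xi)=a\sqrt{\frac{2m}{1+m}}\ \sn(\beta_0\xi,m),\qquad
\beta_0^2=\frac{\lambda a^2}{1+m},\qquad 0\le m\le1 .
\label{sn}
\ee
For $\lambda<0$ we have
\begin{align}
U(\xi)&=a\sqrt{\frac{2}{2-m}}\ \dn(\beta_0\xi,m),&
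\beta_0^2&=\frac{-\lambda a^2}{2-m},& 0&\le m\le1 ,
\label{dn}\\
U(\xi)&=a\sqrt{\frac{2m}{2m-1}}\ \cn(\beta_0\xi,m),&
\beta_0^2&=\frac{-\lambda a^2}{2m-1},& m_0&\le m\le1 .
\label{cn}
\end{align}
The $\cn$ amplitude diverges as $m\to1/2$, so we have fixed an arbitrary
$m_0>1/2$. The curves $(U,U')$ then stay in a compact part of the phase
plane.

The constant states $c=0,\pm a$ will need special care. We write
\be
\mu_c=V''(c),\qquad E_c=-V(c).
\ee
Note that $\mu_c\ne0$ and $E_0\ne E_a$.

\section{Discretization of the field theory}
\label{sec:disc}

\subsection{Reference lattice and contraction factor}

We start from the standard lattice of order $2r$, with $r=1$ or $2$:
\be
H_0=\sum_n\Big[\frac{\pi_n^2}{2}
+\sum_{j=1}^r\frac{\sigma_j}{2\epsilon^2}(\phi_{n+j}-\phi_n)^2
+V(\phi_n)\Big].
\ee
Here $\sigma_1=1$ for $r=1$, and $(\sigma_1,\sigma_2)=(4/3,-1/12)$ for
$r=2$. Its second difference has the symbol
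\be
\Lambda(\kappa)=2\sum_j\sigma_j(\cosh j\kappa-1)
=\kappa^2+O(\kappa^{2r+2}).
\ee
Near $\phi=c$, a wave $U[\gamma(n\epsilon-vt)]$ solves the linearized
lattice equation if $\gamma=\gamma_c(v)$, where
\be
\frac{\Lambda(\kappa_c)}{\epsilon^2}=\mu_c(1+\gamma_c^2v^2),
\qquad \kappa_c=\epsilon\gamma_c\sqrt{\mu_c}.
\label{disp}
\ee
This equation has the form $\gamma_c^2(1-v^2)+O(\epsilon^{2r})=1$. By the
implicit function theorem it has a smooth root
$\gamma_c=\gamma_L+O(\epsilon^{2r})$, even in $v$.

Choose smooth functions $\zeta_0(E)$ and $\zeta_a(E)$ with disjoint
supports, such that $\zeta_c=1$ near $E_c$. The supports may be as small
as we like. Our contraction factor is
\be
\gamma(v,E)=\gamma_L+\sum_{c=0,a}\zeta_c(E)\,[\gamma_c(v)-\gamma_L].
\label{gamma}
\ee
Outside the two supports it is exactly the Lorentz factor.

\subsection{The model and its exact solutions}

We add to $H_0$ a function of the four variables of a bond:
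\be
H=H_0+\sum_nR\Big(\frac{\phi_n+\phi_{n+1}}2,\,
\frac{\phi_{n+1}-\phi_n}\epsilon,\,\frac{\pi_n+\pi_{n+1}}2,\,
\frac{\pi_{n+1}-\pi_n}\epsilon\Big).
\label{H}
\ee
The equations of motion are $\dot\phi_n=\partial H/\partial\pi_n$ and
$\dot\pi_n=-\partial H/\partial\phi_n$. Denote the arguments of $R$ by
$y=(y_1,y_2,y_3,y_4)$, and put $N=(y_2,V'(y_1))\in\mathbb R^2$.

\medskip\noindent
{\bf Theorem.} {\it Fix $\lambda$, $a$, $r$, $m_0$, the functions
$\zeta_c$, and $0<v_0<1$. There are constants $\epsilon_0,C>0$ such that
for every $0<\epsilon<\epsilon_0$ there is a function $R$ on $\mathbb R^4$
with the following properties.

(i) For every profile $U$ of Sec.~\ref{sec:cont}, every $|v|\le v_0$ and
every $x_0$, the equations of motion have the exact solution
\be
\phi_n=U(\xi_n),\qquad \pi_n=P\big(U(\xi_n),U'(\xi_n),v\big),\qquad
\xi_n=\gamma(v,E)\,(n\epsilon-vt+x_0).
\label{wave}
\ee
The function $P(u,p,v)=-\gamma vp+O(\epsilon^{2r})$ is smooth and vanishes
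at $p=0$.

(ii) $R$ has Lipschitz second derivatives and vanishes outside a bounded
set independent of $\epsilon$. Away from the three points $(c,0,0,0)$ it
is $C^\infty$, and
\be
|\partial^jR|\le C\epsilon^{2r}|N|^{3-j},\qquad j=0,1,2,3 .
\label{bound}
\ee

(iii) $H$ is invariant under $(\phi,\pi)\to(-\phi,-\pi)$, under time
reversal, and under $n\to-n$.}
\medskip

The bound~(\ref{bound}) shows that $H$ is a discretization of the field
theory in the usual sense. The new terms in the equations of motion are
averages and difference quotients of $\partial R$ over adjacent bonds. On
any smooth field they are $O(\epsilon^{2r})$, so $H$ has the same order of
consistency as $H_0$. It also has the same linear spectrum at the constant
states.

For $\lambda>0$ the correction is small on rough fields too. The gradient
term of $H_0$ is at least $\frac12\sum y_2^2$. Since
$V'^2=4\lambda\phi^2V$ and $\sqrt V$ is locally Lipschitz, we have
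$|N|^2\le C'[y_2^2+V(\phi_n)]$ on the support of $R$. Hence
\be
|H-H_0|\le C''\epsilon^{2r}H_0
\ee
for every configuration, and for small $\epsilon$ the ground states are
still $\phi=\pm a$.

For $r=2$ and either sign of $\lambda$, the second derivative of $\sum R$
in a direction $\delta\pi$ is $O(\epsilon^2)\sum\delta\pi_n^2$. In that
case $H$ is uniformly convex in the momenta.

\subsection{Kink-like and pulse-like solutions}

For $\lambda>0$, Eq.~(\ref{wave}) reads
\be
\phi_n=a\sqrt{\frac{2m}{1+m}}\ \sn[\beta(n\epsilon-vt+x_0),m],
\qquad \beta=\gamma\beta_0 ,
\ee
where $m$, $v$ and $x_0$ are all free. At $m=1$ this is the kink
$a\tanh[\beta(n\epsilon-vt+x_0)]$. For $r=1$ its width follows from
Eq.~(\ref{disp}):
\be
\frac{\sinh^2\beta\epsilon}{\epsilon^2}-\beta^2v^2=\frac{\lambda a^2}2 .
\ee

For $\lambda<0$, one Hamiltonian carries both the $\dn$ and the $\cn$
waves, again with $\beta=\gamma\beta_0$. The two families meet at the
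pulse $\sqrt2a\,\sech[\beta(n\epsilon-vt+x_0)]$, where for $r=1$
\be
\frac{2(\cosh\beta\epsilon-1)}{\epsilon^2}-\beta^2v^2=-\lambda a^2 .
\ee

\section{Hamiltonian dynamics}
\label{sec:ham}

We now prove the theorem. The waves fail to solve the equations of $H_0$
by a small error $\rho$. We regard $\rho\,d\phi_0$ as a one-form on the
three-dimensional space of all waves, and write it as a time derivative
plus a lattice difference plus an exact form. This is the usual splitting
of a variation in multisymplectic geometry~\cite{MPS}. The first piece
corrects the momentum, the second is the force carried by a bond, and the
third gives $R$.

There are two difficulties. The lattice difference cannot be inverted,
because it annihilates some harmonic of a dense set of waves. Also, waves
of all velocities meet at the constant states, so the pieces must vanish
there fast enough for $R$ to be twice differentiable. The polynomial
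identity~(\ref{bezout}) below deals with both.

\subsection{The space of waves}

A point $(u,p,v)$ of $\cM=\mathbb R^2\times(-1,1)$ stands for the wave of
velocity $v$ that has $U=u$ and $U'=p$ at the site $n=0$. Thus
$E=p^2/2-V(u)$. Translations in space and time are generated by
\be
Z=\gamma\,[\,p\,\partial_u+V'(u)\,\partial_p\,],\qquad X=-vZ .
\ee
These vector fields commute, and they preserve $E$ and $v$. Let $T_x$ be
the pullback by the flow of $Z$ through a distance $x$, and let
$T=T_\epsilon$, so that $\phi_n=T^nu$. With $\cL$ the Lie derivative,
define
\be
\cA=\int_{-1/2}^{1/2}T_{s\epsilon}\,ds,\qquad
\nabla=\frac{T_{\epsilon/2}-T_{-\epsilon/2}}\epsilon=\cA\cL_Z .
\ee
The operators $T_x$, $\cA$ and $\nabla$ commute with $d$, with $\cL_X$,
and with multiplication by functions of $v$.

Below, ``smooth'' means jointly smooth in $(u,p,v,\epsilon)$ on some
neighborhood of $\cM\times\{\epsilon=0\}$. A smooth object is therefore
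defined on any given compact part of $\cM$ once $\epsilon$ is small. The
operator $d$ does not act on $\epsilon$.

A function has {\it weight} $k$ if it is $O(|(u-c,p)|^k)$ along each of
the three lines $u=c$, $p=0$. A form $f_1du+f_2dp+f_3dv$ has weight $k$ if
$f_1$ and $f_2$ have weight $k-1$ and $f_3$ has weight $k$. Let $\cS_k$ be
the class of functions and one-forms equal to $\epsilon^{2r}$ times a
smooth object of weight $k$. It is preserved by $T_{s\epsilon}$,
$(T-1)/\epsilon$, $\cA$, $\cL_Z$ and $\cL_X$, and by $d$ acting on
functions.

We call the maps $u\to-u$, $p\to-p$ and $v\to-v$ the {\it flips}. Each of
them reverses $X$ and commutes with $\cA$. The first two reverse $Z$ and
$\nabla$, while the third preserves them.

The error of the waves in the reference lattice is
\be
\rho=X^2u-\sum_j\frac{\sigma_j}{\epsilon^2}
(\phi_j-2\phi_0+\phi_{-j})+V'(u).
\label{rho}
\ee
Taylor expansion gives
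$\rho=(1+\gamma^2v^2-\gamma^2)V'+O(\epsilon^{2r})=O(\epsilon^{2r})$. The
linear part of $\rho$ at $(c,0)$ vanishes by Eq.~(\ref{disp}). Hence
$\rho\,du\in\cS_3$. This form is invariant under the flips.

Call a one-form {\it removable} if it equals
\be
\cL_X\theta+\nabla\psi+d\ell\qquad\hbox{with}\quad
\theta,\psi,\ell\in\cS_3 .
\label{removable}
\ee
Removable forms make up a vector space that is invariant under the flips.
In the next two subsections we show that $\rho\,du$ belongs to it.

\subsection{Reduction to a continuum problem}

We use the identities
\begin{align}
(X^2u)\,du&=\cL_X(Xu\,du)-\tfrac12d(Xu)^2,\\
(\phi_j-2\phi_0+\phi_{-j})\,du
&=(T^j-1)[(\phi_0-\phi_{-j})\,du]-\tfrac12d(\phi_j-\phi_0)^2,
\end{align}
together with $T^j-1=\epsilon\cA\cL_Z\sum_{i=0}^{j-1}T_{(i+1/2)\epsilon}$.
They give
\be
\rho\,du=\cL_X\theta_0+\cA\alpha_0+d\ell_0,
\label{split0}
\ee
where $\theta_0=Xu\,du$ and
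\begin{align}
\alpha_0&=-\sum_j\sigma_j\cL_Z\sum_{i=0}^{j-1}T_{(i+1/2)\epsilon}
\Big[\frac{\phi_0-\phi_{-j}}\epsilon\,du\Big],\\
\ell_0&=V(u)-\tfrac12(Xu)^2
+\sum_j\frac{\sigma_j}{2\epsilon^2}(\phi_j-\phi_0)^2 .
\end{align}
These objects are smooth and have weight 2, apart from the constant $V(c)$
in $\ell_0$. They are not small.

To improve them, let $b_c(v)=\kappa_c/\sinh\kappa_c$. This is real and
equals $1+O(\epsilon^2)$. Define
\be
J=(1-\cA)(1-b_0\cA)(1-b_a\cA),\qquad 1=J^2+\cA B .
\label{bezout}
\ee
The second equation defines a polynomial $B$ in $\cA$ whose coefficients
are smooth in $(v,\epsilon)$. Since $\cA$ is a symmetric average, each
factor of $J$ supplies a factor $\epsilon^2$ when it acts on a smooth
object.

The operator $J$ also removes leading terms. Along the line $u=c$, $p=0$,
the action of $T_x$ on the leading part of an object of weight 2 is given
by the linearized flow. On quadratic functions this action is
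diagonalizable, with eigenvalues $1$ and $\exp(\pm2\kappa_cx/\epsilon)$.
The eigenvalues of $\cA$ are then $1$ and $1/b_c$. So $J$ annihilates
quadratic leading parts, as well as constants, and $J\ell_0\in\cS_3$. The
same eigenvalues occur on forms $f_1du+f_2dp$ with linear coefficients, if
multiples of $dv$ are ignored. Thus $J$ sends the leading part of a
one-form of weight 2 to a quadratic function times $dv$, and a second
factor $J$ annihilates that. Hence $J^2\theta_0$ and $J^2\alpha_0$ lie in
$\cS_3$.

Let $B_v$ be the polynomial obtained by differentiating the coefficients
of $B$ with respect to $v$, and define $J_v$ likewise. As polynomials,
$\cA B_v=-2JJ_v$, and $J_v$ is divisible by $\cA$. So $B_v$ is a multiple
of $J$. Moreover,
\be
J^2d\ell_0=d(J^2\ell_0)+\cA[(B_v\ell_0)\,dv].
\ee
Apply $1=J^2+\cA B$ to $\rho\,du$, and use Eq.~(\ref{split0}) in the first
term. The result is
\be
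\rho\,du=\cL_X(J^2\theta_0)+d(J^2\ell_0)+\cA\alpha,\qquad
\alpha=B(\rho\,du)+J^2\alpha_0+(B_v\ell_0)\,dv\in\cS_3 .
\ee
Therefore $\rho\,du-\cA\alpha$ is removable. By averaging over the group
generated by the flips, we may take $\alpha$ to be invariant under them.

\subsection{Solution of the continuum problem}

We claim that every flip-invariant $\alpha\in\cS_3$ can be written as
\be
\alpha=\cL_X\theta+\cL_Z\psi+d\ell,\qquad \theta,\psi,\ell\in\cS_3 .
\label{contsplit}
\ee
Applying $\cA$ then shows that $\cA\alpha$ is removable, and hence so is
$\rho\,du$.

After multiplying $\alpha$ by a flip-invariant cutoff equal to 1 near
$\cM\times\{0\}$, we may assume that it is defined on all of
$\cM\times\mathbb R$. By invariance,
$\alpha=\alpha_1du+\alpha_2\,p\,dp+\alpha_3dv$ with each $\alpha_i$ even
in $p$. Since $p\,dp=dE+V'du$,
\be
\alpha=h\,du+\alpha_2\,dE+\alpha_3\,dv,\qquad h=\alpha_1+V'\alpha_2 .
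\ee
Whitney's theorem~\cite{whitney} states that a smooth function which is
even in one variable is a smooth function of the square of that variable
and of the remaining variables. Applied to $h/\epsilon^{2r}$, it lets us
write $h=h(u,E,v)$, smooth for all real $u$ and $E$. The original $h$ is
odd in $u$, and we antisymmetrize the extension so that it is odd too.
Because $h$ has weight 2, both $h$ and $\partial_uh$ vanish at
$(u,E)=(c,E_c)$. Put
\be
\ell_1(u,E,v)=\int_0^uh(s,E,v)\,ds-\zeta_a(E)\int_0^ah(s,E,v)\,ds .
\ee
Near each of the three lines this equals $\int_c^uh\,ds$, where for $c=-a$
we use that $h$ is odd. Hence $\ell_1\in\cS_3$ and
$\partial_E\ell_1\in\cS_1$, and so
\be
\alpha=d\ell_1+g_1\,dE+g_3\,dv,\qquad g_1\in\cS_1,\quad g_3\in\cS_3 .
\ee

Return to the variables $(u,p,v)$ and set
$G=-\int_0^p(g_1/\gamma)\,dp\in\cS_2$. Cartan's formula gives
\be
\cL_Z(G\,du)=g_1\,dE-\gamma p\,\partial_vG\,dv+d(\gamma pG).
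\ee
Consequently
\be
\alpha=d(\ell_1-\gamma pG)+\cL_Z(G\,du)-\gamma F\,dv,\qquad
F=-g_3/\gamma-p\,\partial_vG\in\cS_3 .
\ee
To absorb the last term we use $X=-vZ$, which implies, for any one-form
$\theta$,
\be
\cL_X\theta+\cL_Z(v\theta)=-\theta(Z)\,dv .
\ee
Take
\be
\theta=\frac{F(u,p,v)-F(u,0,v)}p\,du+\frac{F(u,0,v)}{V'(u)}\,dp .
\ee
The zeros of $V'$ are simple, so $\theta\in\cS_3$. Also
$\theta(Z)=\gamma F$. Equation~(\ref{contsplit}) follows, with
$\psi=G\,du+v\theta$ and $\ell=\ell_1-\gamma pG$.

\subsection{The canonical momentum}

We now know that $\rho\,du$ has the form~(\ref{removable}). To obtain
canonical brackets we reduce $\theta$ to a multiple of $du$.

Since $w=(Tu-u)/\epsilon=\gamma_Lp+O(\epsilon)$, we can use $(u,w,v)$ as
coordinates. The three lines become $u=c$, $w=0$. Integrating the $dv$
component of $\theta$ from $v=0$ gives
$\theta=dk_0+\theta_1du+\theta_2dw$, with $k_0\in\cS_3$ and
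$\theta_1,\theta_2\in\cS_2$. Summation by parts gives
\be
\theta_2\,dw=\frac{T-1}\epsilon\big[(T^{-1}\theta_2)\,du\big]
-\frac{\theta_2-T^{-1}\theta_2}\epsilon\,du .
\ee
Now $\cL_X$ commutes with $d$ and with
$(T-1)/\epsilon=\nabla T_{\epsilon/2}$. After redefining $\psi$ and $\ell$
we therefore have
\be
\rho\,du+\cL_X(Q\,du)=\nabla\psi+d\ell,\qquad
Q\in\cS_2,\quad\psi,\ell\in\cS_3 .
\label{Qeq}
\ee
The pullback of this equation by a flip is an equation of the same form.
Averaging these equations, we may assume that $Q$ is even in $u$ and odd
in each of $p$ and $v$. We may likewise assume that the form $\psi$
changes sign under $p\to-p$ and is invariant under $v\to-v$.

The momentum of the wave is defined by
\be
P=Xu+Q=-\gamma vp+Q,\qquad \pi_n=T^nP .
\ee
In view of Eq.~(\ref{rho}), the equations of motion of $H$ hold on the
waves exactly when
\be
\frac{\partial}{\partial\pi_0}\sum R=-Q,\qquad
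\frac{\partial}{\partial\phi_0}\sum R=-(\rho+XQ).
\label{need}
\ee
Let $\eta=Q\,dP+(\rho+XQ)\,du$. By Eq.~(\ref{Qeq}),
$\eta=\nabla\psi+d(\ell+Q^2/2)$. Averaging over the two ends of a bond
gives
\be
\frac{1+T}2\,\eta=\frac{T-1}\epsilon\,\tilde\psi+d\tilde\ell,\qquad
\tilde\psi=\frac{T_{\epsilon/2}+T_{-\epsilon/2}}2\,\psi .
\label{bond}
\ee
Here $\tilde\psi,\tilde\ell\in\cS_3$, and $\tilde\psi$ has the same
parities as $\psi$.

\subsection{Reduction to nearest neighbors}

For $R$ to involve only two sites, $\tilde\psi$ must be expressed through
the differentials at one site. We show that on any given compact part of
$\cM$, for small $\epsilon$,
\be
\tilde\psi=f\,du+g\,dP+dk,\qquad f,g\in\cS_2,\quad k\in\cS_3 .
\label{onsite}
\ee

The function $\omega=-P/p=\gamma_Lv+O(\epsilon^{2r})$ is smooth, even in
$p$ and odd in $v$. In the coordinates $(u,p,\omega)$ we have
$P=-\omega p$. The vector field $\Xi=p\,\partial_p-\omega\,\partial_\omega$
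annihilates $u$ and $P$, so we first solve
\be
\Xi k=\Gamma,\qquad \Gamma=\tilde\psi(\Xi)\in\cS_3 .
\label{cohom}
\ee
We follow the standard method for such equations at a saddle~\cite{GS,CV}.
The variables $u$ and $\epsilon$ are parameters, and the factor
$\epsilon^{2r}$ is divided out and restored at the end. An even cutoff
outside the region of interest makes $\Gamma$ compactly supported.

The function $\Gamma$ is odd in $p$ and even in $\omega$. If
$\sum_{n\ {\rm odd}}\Gamma_np^n$ is its Taylor series in $p$, the
coefficients of $k$ must satisfy
$(n-\omega\partial_\omega)k_n=\Gamma_n$. Write
\be
\Gamma_n=\sum_{j<n,\ j\ {\rm even}}\Gamma_{nj}\,\omega^j
+\omega^{n+1}\hat\Gamma_n(\omega).
\ee
The resonant power $\omega^n$ is absent by parity, and a smooth solution
is
\be
k_n=\sum_j\frac{\Gamma_{nj}\,\omega^j}{n-j}
-\omega^{n+1}\int_0^1\hat\Gamma_n(s\omega)\,ds .
\ee
Borel's lemma states that any sequence of smooth functions of the other
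variables is the sequence of Taylor coefficients in $p$ of some smooth
function. Let $k^{(1)}$ have the coefficients $k_n$ for odd $n$, and zero
for even $n$. Then $\Gamma-\Xi k^{(1)}$ vanishes to all orders at $p=0$.
Cut it off outside the region of interest, call the result $\Gamma^\flat$,
and put
\be
k^{(2)}=\int_0^1\Gamma^\flat(u,sp,\omega/s)\,\frac{ds}s .
\ee
Every derivative of $\Gamma^\flat$ is uniformly $O(|p|^n)$ for all $n$. So
the integral is smooth, vanishes to all orders at $p=0$, and satisfies
$\Xi k^{(2)}=\Gamma^\flat$. Thus $k=k^{(1)}+k^{(2)}$ solves
Eq.~(\ref{cohom}). It has weight 3, because $k=k_1p+O(p^3)$ and $k_1$,
like $\Gamma_1$, is $O((u-c)^2)$.

We now have $\tilde\psi-dk=f\,du+f_2\,dp+f_3\,d\omega$ with
$pf_2=\omega f_3$. Therefore $f_2$ vanishes at $\omega=0$, and
$g=-f_2/\omega$ lies in $\cS_2$. Since $f_2\,dp+f_3\,d\omega=g\,dP$,
Eq.~(\ref{onsite}) is proved.

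\subsection{The bond energy}

Equations~(\ref{bond}) and~(\ref{onsite}) provide a function
$\cR\in\cS_3$ such that
\begin{align}
d\cR={}&-\Big[\frac{\rho+XQ}2+\frac f\epsilon\Big]d\phi_0
-\Big(T\Big[\frac{\rho+XQ}2-\frac f\epsilon\Big]\Big)d\phi_1\notag\\
&-\Big[\frac Q2+\frac g\epsilon\Big]d\pi_0
-\Big(T\Big[\frac Q2-\frac g\epsilon\Big]\Big)d\pi_1
\ \equiv\ \sum_{i=1}^4\cR_i\,dy_i .
\label{dR}
\end{align}
The $\cR_i$ are defined by substituting $\phi_{0,1}=y_1\mp\epsilon y_2/2$
and $\pi_{0,1}=y_3\mp\epsilon y_4/2$. The factor $1/\epsilon$ survives
only in $(Tf-f)/\epsilon$ and $(Tg-g)/\epsilon$, so each $\cR_i$ lies in
$\cS_2$.

Suppose that $\partial R/\partial y_i=\cR_i$ on the waves. When the
contributions of the bonds $(0,1)$ and $(-1,0)$ are added, $f$ and $g$
cancel and Eq.~(\ref{need}) results. It remains to construct such an $R$.

Choose $v_0<v_1<v_2<1$. Choose a closed disk $D$ in the $(y_1,y_2)$ plane
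whose interior contains the points $(c,0)$ and, for all small $\epsilon$,
the values taken by our waves. For small $\epsilon$ we can use
$(y_1,y_2,v)\in D\times[-v_2,v_2]$ as coordinates on part of $\cM$, on
which we arrange that Eq.~(\ref{dR}) holds. The three lines are now $N=0$,
and $|N|$ is comparable to the distance from them. The remaining bond
variables are $(y_3,y_4)=\Pi(y_1,y_2,v)$, where
\be
\Pi=-\big(vy_2,\ v\gamma_L^2V'(y_1)\big)+O(\epsilon|N|).
\ee
The same error estimate holds after differentiation in $v$, because $\Pi$
vanishes on the three lines for all $v$ and $\epsilon$. Since
$d(v\gamma_L^2)/dv\ge1$, for small $\epsilon$ the function
\be
K(y,v)=N\cdot\big[(y_3,y_4)-\Pi(y_1,y_2,v)\big]
\quad\hbox{satisfies}\quad \partial_vK\ge\tfrac12|N|^2 .
\label{mono}
\ee

For $N\ne0$, the equation $K=0$ therefore has at most one root $\hat v(y)$
in $(-v_2,v_2)$. Over the interior of $D$ this root exists on an open set
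of $y$, and it is smooth there. On a nonconstant wave, $\hat v$ is the
velocity of the wave. In other words, the velocity can be read off from a
single bond. Define
\be
(\delta_3,\delta_4)=(y_3,y_4)-\Pi(y_1,y_2,\hat v),
\ee
\be
R(y)=\chi_1(y_1,y_2)\,\chi_2(\hat v)\,
\chi_3\Big(\frac{|\delta|^2}{|N|^2}\Big)\,
\big[\cR+\cR_3\delta_3+\cR_4\delta_4\big],
\label{Rdef}
\ee
with $\cR$, $\cR_3$ and $\cR_4$ evaluated at $(y_1,y_2,\hat v)$. Set $R=0$
where $\hat v$ is undefined. The smooth cutoffs do not depend on
$\epsilon$. The function $\chi_1$ is supported inside $D$ and equals 1
near the values taken by the waves. The function $\chi_2$ is supported in
$[-v_1,v_1]$ and equals 1 near $[-v_0,v_0]$. The function $\chi_3$ is
supported in $[-1,1]$ and equals 1 near 0.

On a nonconstant wave we have $\delta=0$, and all three cutoffs equal 1
nearby. Using Eq.~(\ref{dR}), we find there
\be
dR=\cR_1dy_1+\cR_2dy_2+\sum_{i=3,4}\cR_i\,(d\Pi_i+d\delta_i)
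=\sum_{i=1}^4\cR_i\,dy_i ,
\ee
where $\Pi_3,\Pi_4$ are the components of $\Pi$. This is now an identity
between covectors on $\mathbb R^4$, as required.

We turn to regularity. The conditions $(y_1,y_2)\in{\rm supp}\,\chi_1$,
$|\hat v|\le v_1$ and $|\delta|\le|N|$ define a set that becomes compact
when the three points $(c,0,0,0)$ are added. Hence $R$ is smooth away from
these points. On this set $|(y_3,y_4)|=O(|N|)$. So the $j$th $y$
derivatives of $K$, and of its $v$ derivatives, are $O(|N|^{2-j})$.
Implicit differentiation and Eq.~(\ref{mono}) give, by induction on $j$,
\be
\partial^j\hat v=O(|N|^{-j}),\qquad \partial^j\delta=O(|N|^{1-j}).
\ee
The $j$th derivatives of the cutoffs are then $O(|N|^{-j})$. Because
$\cR\in\cS_3$ and $\cR_i\in\cS_2$, the Leibniz and chain rules give
Eq.~(\ref{bound}), uniformly in $\epsilon$. Thus $R$ and its first two
derivatives tend to zero at the three points, and its third derivatives
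are bounded. This proves (ii). It also shows that the constant states with
$\pi=0$ are equilibria, which completes the proof of (i).

Finally, the parities of $P$ make the set of solutions~(\ref{wave})
invariant under the three symmetries in (iii), and $H_0$ is invariant as
well. Each symmetry thus turns $R$ into another function obeying (i) and
(ii). Condition (i) is affine in $R$, so the average over the symmetry
group obeys (i), (ii) and (iii). The theorem is proved.

\section{Restrictions on the form of the lattice}
\label{sec:nogo}

Our model changes the kinetic energy, modifies the Lorentz factor near two
values of $E$, and has limited smoothness at the constant states. We show
that each of these features is forced.

\subsection{The kinetic energy}

Let $\gamma(v,E)$ be any smooth positive function. We claim that no
lattice
\be
\ddot\phi_n=-\frac{\partial}{\partial\phi_n}
\sum_iW(\phi_i,\ldots,\phi_{i+j}),\qquad W\in C^2,
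\ee
of any finite range $j$, has all the waves
$\phi_n=U[\gamma(n\epsilon-vt+x_0)]$ with $|v|\le v_0$ as solutions.

Suppose it does, and let $L(E)$ be the period of the $\sn$ or $\dn$
profile. Since $L$ diverges as $m\to1$, the wavelength $L(E)/\gamma(0,E)$
is not constant. At some $E$ with $0<m<1$ it has a nonzero derivative and
equals $M\epsilon/l$, with $M$ and $l$ positive integers. The implicit
function theorem gives a curve $E(v)$, for small $|v|$, on which the
wavelength keeps this value. Along it we have solutions on a ring of $M$
sites,
\be
\phi_n=\Phi(nl/M-\nu t+s_0,\,v),\qquad
\Phi(s,v)=U(Ls),\qquad \nu=\gamma v/L .
\ee
Their derivatives with respect to $s_0$ and $v$ solve the linearized
equation, whose force matrix is symmetric. The Wronskian of these two
derivatives is therefore conserved. It equals
\be
\sum_{n=1}^MS(nl/M-\nu t+s_0),\qquad
S=\nu_v\Phi_s^2+\nu(\Phi_s\Phi_{sv}-\Phi_{ss}\Phi_v).
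\ee
For $v\neq0$ it follows that $\sum_nS(s+nl/M)$ is constant for real $s$,
and hence for complex $s$.

The poles of $\Phi$ are simple. By Eq.~(\ref{profile}) their residues are
$\varrho=\pm\sqrt{2/\lambda}/L$. The terms produced by the motion of a
pole with $v$ cancel in $S$. At every pole, the coefficient of the
fourth-order singularity of $S$ is thus
\be
\nu_v\varrho^2-\nu\varrho\varrho_v
=\frac2{\lambda L^3}\,\frac{d(\gamma v)}{dv}.
\ee
This number is the same at all poles, so different terms of the sum cannot
cancel, and it must vanish. Then $\gamma v$ is constant along the curve.
This is impossible, because $\gamma v$ vanishes at $v=0$ and nowhere else.

\subsection{The Lorentz factor}

Suppose that a translation-invariant, finite-range $C^2$ Hamiltonian with
canonical brackets has the solutions~(\ref{wave}) with $\gamma=\gamma_L$,
for some smooth $P$ that vanishes at $p=0$. The profiles cover an open
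sector of the phase plane with vertex $(a,0)$, so we may linearize the
family there. This gives linear waves proportional to
$\exp(\kappa n-\Omega t)$, with $\kappa=\epsilon\gamma_L\sqrt{\mu_a}$ and
$\Omega=v\kappa/\epsilon$.

The characteristic equation of the linearized lattice has the form
$\Omega^2+h_1(\kappa)\Omega+h_0(\kappa)=0$, where $h_0$ and $h_1$ are
polynomials in $e^{\pm\kappa}$. Adding the equations for $v$ and $-v$
gives $h_0(\kappa)=\mu_a-\kappa^2/\epsilon^2$ on a segment, and hence for
all $\kappa$. This contradicts the periodicity of $h_0$.

\subsection{Smoothness at the constant states}

For $r=1$, the function $R$ of the theorem cannot be chosen of class $C^3$
near $(a,0,0,0)$.

We work modulo terms of third order in $(u-a,p)$. To this accuracy $Z$ has
eigenfunctions $z_\pm$, with eigenvalues $\pm\kappa_a/\epsilon$, and
Eq.~(\ref{profile}) gives
\be
u-a=z_++z_-+\frac{z_+^2+z_-^2}{2a}+{\rm const}\times z_+z_- .
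\ee
Put $\tau=\cosh\kappa_a$. Equations~(\ref{disp}) and~(\ref{rho}) give
\be
\rho=\frac{4\Lambda(\kappa_a)-\Lambda(2\kappa_a)}{2a\epsilon^2}
(z_+^2+z_-^2)
=-\frac{2(\tau-1)^2}{a\epsilon^2}(z_+^2+z_-^2).
\label{rho2}
\ee

Suppose that $R$ is $C^3$, and let $R_3$ be its cubic Taylor term. The
lower terms vanish by Eq.~(\ref{bound}). The quadratic part of
Eq.~(\ref{need}) says that $-\rho$ is the Euler-Lagrange expression of
$\sum R_3$, with $\pi=\dot\phi$, evaluated on the linear wave. After
averaging over time reversal and reflection, $\sum R_3$ is a combination
of five sums, with coefficients $K_1,\ldots,K_5$. We list their densities
and the coefficients in their Euler-Lagrange expressions, writing
$x_n=\phi_n-a$ and $\Omega^2=2(\tau-1)/\epsilon^2-\mu_a$:
\be
\begin{array}{c|c|c|c}
 &\hbox{density}& z_+^2 & z_+z_-\\ \hline
K_1& x_0^3 & 3 & 6\\
K_2& x_0x_1(x_0+x_1) & 4\tau^2+4\tau-2 & 8\tau+4\\
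K_3& x_0\dot x_0^2 & -3\Omega^2 & -2\Omega^2\\
K_4& x_1\dot x_0^2+x_0\dot x_1^2 & (4\tau^2-8\tau-2)\Omega^2 & -4\Omega^2\\
K_5& (x_0+x_1)\dot x_0\dot x_1 & -(8\tau^2+2\tau-4)\Omega^2 & -4\tau\Omega^2
\end{array}
\ee
As $v$ varies, $\tau$ covers an interval. Matching with Eq.~(\ref{rho2})
therefore gives two polynomial identities in $\tau$. The $\tau^2$ term of
the $z_+z_-$ identity gives $K_5=0$. The $\tau^3$ term of the $z_+^2$
identity then gives $K_4=0$. Subtracting half of the $z_+z_-$ identity
from the $z_+^2$ identity leaves
\be
4K_2(\tau^2-1)-2K_3\Omega^2=\frac{2(\tau-1)^2}{a\epsilon^2}.
\ee
Setting $\tau=1$ gives $K_3=0$, and $\tau=-1$ then gives a contradiction.

The last two restrictions come only from waves that approach a constant
state. If $m$ is confined to a compact subset of $(0,1)$, we can shrink
the supports of the $\zeta_c$ and cut $R$ off near the three points. We
then obtain a $C^\infty$ Hamiltonian whose solutions include these
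continuum waves themselves, sampled at $x=n\epsilon$, for all
$|v|\le v_0$.

\section{Energy of the waves and the Peierls-Nabarro barrier}
\label{sec:PN}

Consider a periodic wave that closes on a ring, or a kink or pulse on the
infinite lattice. For the pulse we subtract the background $V(0)$ at each
site, so that in both localized cases the sum converges exponentially. In
all these cases $H$ is independent of $x_0$.

For $v\ne0$ we use the argument of Ref.~\cite{CKMS}: a change of $x_0$ is
a time translation, and $H$ is conserved. For $v=0$, varying $x_0$ traces
out a curve of critical points of $H$, on which $H$ is constant. The PN
barrier therefore vanishes for all of these waves in the same model.

Since $H$ equals its average over $x_0$, the energy $\epsilon H$ of a
localized wave is the integral of its energy density over the line. In
this integral $Q$ and $R$ contribute $O(\epsilon^{2r})$. By Plancherel's
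theorem the gradient term is $\frac12\int\phi_x^2\,dx+O(\epsilon^{2r})$. The
potential, measured from the background, equals $U'^2/2$. Hence
\be
\epsilon H=\frac{\gamma^2(1+v^2)+1}{2\gamma}\,{\cal E}_0+O(\epsilon^{2r})
=\frac{{\cal E}_0}{\sqrt{1-v^2}}+O(\epsilon^{2r}),\qquad
{\cal E}_0=\int U'^2\,d\xi ,
\ee
uniformly for $|v|\le v_0$. The rest energy is
${\cal E}_0=\frac23\sqrt{2\lambda}\,a^3$ for the kink and
${\cal E}_0=\frac43\sqrt{-\lambda}\,a^3$ for the pulse.

\section{Conclusions}
\label{sec:concl}

The dependence of the Hamiltonian of Ref.~\cite{CKMS} on the velocity,
modulus and type of the wave can be removed. A small nearest-neighbor
correction to the standard lattice makes the whole two-parameter family of
elliptic waves exact, with canonical brackets and no PN barrier. The price
is a modified kinetic energy, a modified Lorentz factor near two values of
$E$, and finite smoothness at the constant states. Section~\ref{sec:nogo}
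shows in what sense each is unavoidable.

The construction in Sec.~\ref{sec:ham} used no elliptic identities. It
applies to any smooth even potential with finitely many critical points,
all nondegenerate, such that $V(c)=V(c')$ only for $c'=\pm c$. One takes a
function $\zeta_c$, a factor $1-b_c\cA$ and a subtraction in $\ell_1$ for
each critical point $c\ge0$. The conclusion then holds for all profiles in
a given compact part of the phase plane.

The result has limits. Unlike the models of Ref.~\cite{CKMS}, our $R$ is
not given in closed form. The spacing must be smaller than a threshold
that depends on $v_0$ and $m_0$, and we have not estimated it. Convexity
in the momenta has been proved for $r=2$ only. We make no claim about the
stability of the waves or about their collisions. Collisions of exact
waves with unequal speeds can now be posed within one Hamiltonian system.
It also remains open whether a longer interaction range allows a
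$C^\infty$ Hamiltonian for the full range of moduli.

\end{document}
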